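\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}
\title{Optimal Normal Approximation and Local Limit Theorems for Core Partitions with Bounded Perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a uniform random $n$-core, strict $n$-core or self-conjugate $n$-core with perimeter at most $D$. Li, Sha and Xiong (2024) proved that its size is asymptotically normal when $D$ is a multiple of $n$ (of $2n$ in the self-conjugate case), assuming in the strict case that $D\ge 3n$. We remove every restriction. For all $n$ and $D$, the size and the length (the Durfee length in the self-conjugate case) are within $O(\min\{n,D\}^{-1/2})$ of the normal law in the Kolmogorov and Wasserstein distances, and they are asymptotically normal if and only if $\min\{n,D\}\to\infty$. In particular, Zaleski's conjecture (2017) on strict $(n,dn-1)$-cores holds for every $d$. In the same range we prove a local limit theorem with an Edgeworth correction. It gives the leading term of both distances for the size, and shows that the rate in Zaleski's conjecture is exactly $n^{-1/2}$. Finally, we identify the non-normal limit law of the size of a strict $(2n+1,2n+3)$-core, answering a question of Zaleski and Zeilberger (2017). The proofs use a zero-free region of Heilmann--Lieb type, a Gaussian linearization and estimates of quadratic exponential sums.
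\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$ be a partition, of \emph{length} $\ell$ and \emph{size} $|\lambda|=\sum_i\lambda_i$. It is \emph{strict} if its parts are distinct, and \emph{self-conjugate} if its Young diagram is symmetric. The \emph{hook} of a box consists of that box, the boxes to its right and the boxes below it. The largest hook length is the \emph{perimeter}, and the hook lengths in the first column form the \emph{$\beta$-set} $\beta(\lambda)$. The number of diagonal boxes is the \emph{Durfee length}. An \emph{$n$-core} is a partition with no hook length divisible by $n$, and an \emph{$(s,t)$-core} is both an $s$-core and a $t$-core.

For coprime $s,t$, Anderson \cite{A02} counted the $(s,t)$-cores, and Even-Zohar \cite{E22} showed that the normalized size of a random one converges to Watson's $U^2$ distribution. Strict cores behave differently. Zaleski \cite[Conjecture 3.4]{Z17} conjectured that the size of a random strict $(n,dn-1)$-core is asymptotically normal for each fixed $d$. Koml\'os, Sergel and Tusn\'ady \cite{KST20} settled the case $d=1$, and Xiong and Zang \cite{XZ21} found the asymptotics of the moments for general $d$. For strict $(2n+1,2n+3)$-cores, Zaleski and Zeilberger \cite{ZZ17} computed seven moments, found that they are not Gaussian, and asked for the limit law.

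The work closest to ours is that of Li, Sha and Xiong \cite{LSX24}. They studied ordinary, strict and self-conjugate $n$-cores with perimeter at most $D$, and obtained normal approximations of order $n^{-1/2}$ and subgaussian tail bounds. They require $n\mid D$, or $2n\mid D$ for self-conjugate cores, and their normal approximation for the size of a strict core also requires $D\ge3n$. This covers strict $(n,dn+1)$-cores for $d\ge3$. It leaves out $d=2$, as well as Zaleski's conjecture, which corresponds to $D=dn-2$. We also mention that for $D<n$ every partition with perimeter at most $D$ is an $n$-core; limit theorems for the size in that special case can be found in Janson \cite{J12}.

In this paper we treat all pairs $(n,D)$, and we estimate the individual probabilities as well as the distribution functions.

\subsection{Notations}

\begin{itemize}
\item We put $[n]=\{1,\dots,n\}$. The letters $c,C$ denote positive constants that may change from line to line. These, and the constants in $O$, $\lesssim$ and $\asymp$, are absolute unless a parameter has been fixed.
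\item For a random variable $W$, we write $\kappa_k(W)$ for its $k$-th cumulant and $\widehat W=(W-\E W)/\sqrt{\Var W}$.
\item The standard normal density and distribution function are $\varphi$ and $\Phi$. The Kolmogorov distance $d_K(\widehat W)$ and the Wasserstein distance $d_W(\widehat W)$ to the normal law are the $L^\infty$ and $L^1$ norms of $x\mapsto\P(\widehat W\le x)-\Phi(x)$. Their maximum is $d_{W/K}(\widehat W)$.
\item We write $\ee(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$.
\item For $g:[D]\to\C$ we put $\|g\|_{\BV}=\max_h|g(h)|+\sum_{h<D}|g(h+1)-g(h)|$.
\end{itemize}

\subsection{Main results}

Let $n\ge2$ and $D\ge1$ be arbitrary. Let $\F_1,\F_2,\F_3$ be the sets of all, of strict, and of self-conjugate $n$-cores with perimeter at most $D$, including the empty partition. Choose $\lambda$ uniformly from $\F_i$. Let $B=\beta(\lambda)$ if $i=1,2$, and let $B$ be the set of diagonal hook lengths if $i=3$. Put $L_i=|B|$ and $S_i=|\lambda|$. Thus $L_1,L_2$ are lengths and $L_3$ is a Durfee length. Throughout,
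\[
N=\min\{n-1,D\},\qquad q=\begin{cases}n,&i=1,2,\\2n,&i=3,\end{cases}\qquad d=\lceil D/q\rceil,\qquad M=Nd^2 .
\]
``For large $N$'' means that $N$ exceeds an absolute constant; no condition is placed on $d$.

\begin{thm}\label{thm:BE}
For all $n\ge2$, $D\ge1$ and $i=1,2,3$,
\[
d_{W/K}(\widehat{L_i})\lesssim\frac1{\sqrt N},\qquad d_{W/K}(\widehat{S_i})\lesssim\frac1{\sqrt N},
\]
and for all $r>0$,
\[
\P(|L_i-\E L_i|\ge r)\le2e^{-cr^2/(Nd^2)},\qquad \P(|S_i-\E S_i|\ge r)\le2e^{-cr^2/(N^3d^4)}.
\]
For large $N$ we have $\Var L_i\asymp Nd^2$ and $\Var S_i\asymp N^3d^4$. Along any sequence of pairs $(n,D)$, each of these statistics is asymptotically normal if and only if $N\to\infty$.
\end{thm}

\begin{coro}\label{cor:Z}
The size of a uniform random strict $(n,dn-1)$-core is asymptotically normal as $n\to\infty$, with error $O(n^{-1/2})$ in both distances, uniformly in $d\ge1$. The same holds for strict $(n,dn+1)$-cores. In particular, Zaleski's conjecture is true.
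\end{coro}

The next theorem counts the cores of each given size or length.

\begin{thm}\label{thm:LLT}
Let $W$ be one of $L_i,S_i$, with mean $\mu$, variance $\sigma^2$ and skewness $\kappa=\E\widehat W^3$. Put
\[
x_m=\frac{m-\mu}\sigma,\qquad \psi(x)=\varphi(x)\Big(1+\frac\kappa6(x^3-3x)\Big).
\]
For large $N$ we have $|\kappa|\lesssim N^{-1/2}$ and
\[
\sup_{m\in\Z}\big|\sigma\P(W=m)-\psi(x_m)\big|\lesssim\frac1N,\qquad
\sum_{m\in\Z}(1+|x_m|)\Big|\P(W=m)-\frac{\psi(x_m)}\sigma\Big|\lesssim\frac1N .
\]
\end{thm}

Consequently the rate $N^{-1/2}$ holds even in total variation, against the discretized normal law. The rate in Theorem \ref{thm:BE} cannot be improved for any of the six statistics.

\begin{thm}\label{thm:sharp}
Let $N$ be large, and let $\kappa=\E\widehat{S_i}^3$.
\begin{enumerate}
\item We have
$\displaystyle d_K(\widehat{S_i})=\frac{|\kappa|}{6\sqrt{2\pi}}+O\Big(\frac1N\Big)$ and
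$\displaystyle d_W(\widehat{S_i})=\frac{2|\kappa|}{3\sqrt{2\pi e}}+O\Big(\frac1N\Big)$.
\item Both $d_K(\widehat{L_i})$ and $d_W(\widehat{L_i})$ are $\gtrsim1/(d\sqrt N)$.
\item Fix $d\ge1$, and let $n\to\infty$ with $0\le dq-D=O(1)$. Then $\sqrt n\,\kappa$ converges. The limit is negative for $i=2$, and positive for $i=3$ and for $i=1$, $d\ge2$. In the remaining case $i=d=1$ we have $d_{W/K}(\widehat{S_1})=O(1/n)$.
\end{enumerate}
In particular, for each fixed $d$, both distances in Corollary \ref{cor:Z} are asymptotic to positive multiples of $n^{-1/2}$.
\end{thm}

Our method also applies to general sums over hook lengths. For $g:[D]\to\C$ define
\[
F_g=\frac1d\sum_{h\in B}g(h).
\]

\begin{thm}\label{thm:general}
In each of the three families, if $g$ is real, $\|g\|_{\BV}\le1$ and $\Var F_g>0$, then
\[
d_{W/K}(\widehat{F_g})\lesssim N/(\Var F_g)^{3/2}.
\]
For each fixed $k\ge0$, the normalized power sum $\sum_{h\in B}h^k$ is within $O(N^{-1/2})$ of the normal law in both distances.
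\end{thm}

\begin{rmk}
For $\F_2$, the statement on power sums answers the question in \cite[Remark 4]{LSX24}. Bounded variation takes the place of the arithmetic progression condition in \cite[Theorem 1.4]{LSX24}.
\end{rmk}

Finally, we answer the question of Zaleski and Zeilberger.

\begin{thm}\label{thm:ZZ}
Let $\lambda$ be a uniform random strict $(2n+1,2n+3)$-core. Let $\mathsf b$ be a standard Brownian motion and put $\mathsf w_t=\mathsf b_t-\mathsf b_1/2$. Then, in distribution and with all moments,
\[
\frac{|\lambda|}{n^3}\longrightarrow 2\int_0^1\mathsf w_t^2\,dt-\Big(\int_0^1|\mathsf w_t|\,dt\Big)^2 .
\]
\end{thm}

\begin{rmk}
The limit is nonnegative and nonconstant, so Corollary \ref{cor:Z} does not extend to strict $(n,n+2)$-cores. Its mean is $2\cdot\frac14-\frac3{16}=\frac5{16}$, in agreement with the mean $(10n^3+27n^2+19n)/32$ given in \cite{ZZ17}. We do not determine the limit laws of strict $(s,t)$-cores for general coprime $s,t$.
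\end{rmk}

\subsection{Outline}

Section 2 describes the strategy, introduces coordinates and develops the tools. Section 3 bounds the variances and the characteristic functions, and then proves the theorems.

\section{Preliminaries}

\subsection{Proof outline}

The size is an additive statistic, minus half the square of the centered length when $i=1,2$. We first show that its moment generating function has no zeros in a disc whose radius, after scaling, depends on neither $n$ nor $D$. For additive statistics we adapt the half-plane argument of Heilmann and Lieb \cite{HL72}. We then remove the square by a Gaussian integral (the Hubbard--Stratonovich transformation), centered at a complex saddle point. The passage from a zero-free disc to a normal approximation is standard; see \cite{LPRS16,SS91}.

For the local theorem we must also bound the characteristic function away from the origin. As in other local limit theorems for hard-core models, for example \cite{JPSS22}, we use conditional independence. Since $d$ may be arbitrarily large compared with $N$, we need both a pointwise and a mean value estimate for quadratic exponential sums. The frequency $1/2$ needs a separate argument.

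\subsection{Statistics of core partitions in coordinates}\label{sec:coord}

We use the following standard descriptions; see \cite{A02,FMS09,S16} and \cite[Sections 2.2 and 2.3]{LSX24}. A partition is an $n$-core if and only if $h\in\beta(\lambda)$ and $h\ge n$ imply $h-n\in\beta(\lambda)$. It is strict if and only if $\beta(\lambda)$ contains no two consecutive integers. A self-conjugate partition is determined by its set $B$ of diagonal hook lengths, which can be any finite set of odd positive integers. It is an $n$-core if and only if $h\in B$ and $h>2n$ imply $h-2n\in B$, and $2n\nmid h+h'$ for all $h,h'\in B$.

For $1\le j<q$ let $d_j=|[D]\cap(j+q\Z)|$. This sequence is non-increasing, takes values in $\{d-1,d\}$, and is positive for $j\le N$. We also have
\begin{equation}\label{eq:params}
N<q,\qquad D\le4Nd,\qquad\text{and}\qquad q\le4N\ \text{ if }d\ge2 .
\end{equation}
The three uniform measures are as follows.
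\begin{itemize}
\item In $\F_1$, the variables $X_j=|B\cap(j+q\Z)|$, $j\in[N]$, are independent and uniform on $\{0,\dots,d_j\}$.
\item In $\F_2$, the same variables are conditioned on $X_jX_{j+1}=0$ for all $j<N$.
\item In $\F_3$, the variables $X_j=|B\cap(j+q\Z)|-|B\cap(-j+q\Z)|$, for odd $j\in[N]$, are independent and uniform on $\{-d_{q-j},\dots,d_j\}$.
\end{itemize}
A value $X_j=x\ge0$ contributes $j,j+q,\dots,j+(x-1)q$ to $B$. A value $-x<0$ does the same with $q-j$ in place of $j$. Hence
\[
F_g=\sum_jf_j(X_j),\qquad f_j(x)=\frac1d\sum_{l=0}^{x-1}g(j+lq)\quad(x\ge0),\qquad |f_j|\le\max|g| .
\]
We drop the index $i$ from $L_i$ and $S_i$. Put $T=\sum_{h\in B}h$, and let $\epsilon=1$ for $i=1,2$ and $\epsilon=0$ for $i=3$. Then $0\le L\le Nd$ and $S=T-\epsilon\binom L2$. With $a=\epsilon(\E L-\frac12)$ and $Y=(L-\E L)/d=F_1-\E F_1$, this becomes
\begin{equation}\label{eq:size}
\frac SM=F_{g_0}-\frac{\epsilon Y^2}{2N}+\text{const},\qquad g_0(h)=\frac{h-a}{Nd},\qquad\|g_0\|_{\BV}\le9 .
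\end{equation}

If $V$ is the centered uniform variable on $P$ consecutive integers, then $V$ is symmetric, and
\begin{equation}\label{eq:unif}
\gamma:=\Var V=\frac{P^2-1}{12},\qquad \nu:=\Var V^2=\frac{(P^2-1)(P^2-4)}{180},\qquad \kappa_3(V^2)=\frac{P^2-16}{21}\,\nu .
\end{equation}

\subsection{Zero-free regions}

\begin{prop}\label{prop:HL}
There is an absolute $\rho>0$ such that $\E e^{F_g}\ne0$ for every complex $g$ with $\|g\|_{\BV}\le\rho$.
\end{prop}

\begin{proof}
In $\F_1$ and $\F_3$ the expectation is a product of factors with positive real parts. In $\F_2$, put $w_j=\sum_{x=1}^{d_j}e^{f_j(x)}$. Then $|\F_2|\,\E e^{F_g}=Z_N$, where
\[
Z_{-1}=Z_0=1,\qquad Z_j=Z_{j-1}+w_jZ_{j-2}.
\]
We have $w_j/d_j=1+O(\rho)$, so $\vartheta_j:=\arg w_j=O(\rho)$. If $d_j=d_{j+1}$, then
\[
|\vartheta_{j+1}-\vartheta_j|\lesssim\max_{1\le x\le d_j}|f_{j+1}(x)-f_j(x)|\le\sum_{l<d_j}|g(j+lq+1)-g(j+lq)| .
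\]
At most one $j$ has $d_j\ne d_{j+1}$. Therefore $\sum_j|\vartheta_{j+1}-\vartheta_j|\lesssim\rho$.

Define $\alpha_0=0$ and $\alpha_j=\vartheta_j-\alpha_{j-1}$. Grouping the terms of this alternating sum in pairs gives $|\alpha_j|\lesssim\rho$. So $|\alpha_j|<\pi/2$ for all $j$ if $\rho$ is small. The numbers $r_j=e^{-i\alpha_j}Z_j/Z_{j-1}$ satisfy
\[
r_0=1,\qquad r_j=e^{-i\alpha_j}+\frac{|w_j|}{r_{j-1}} .
\]
By induction each $r_j$ is defined and has positive real part. Hence $Z_N\ne0$.
\end{proof}

Let $g$ be real with $\|g\|_{\BV}\le9$, and put $A=F_g-\E F_g$. By Proposition \ref{prop:HL}, the function
\[
\Lambda(z,u)=\log\E e^{zA+uY},\qquad\Lambda(0,0)=0,
\]
is holomorphic for $|z|,|u|<\rho/10$. Since $|A|,|Y|\lesssim N$, we have $\operatorname{Re}\Lambda\le CN$ there. The Borel--Carath\'eodory inequality, applied on lines through the origin, gives $|\Lambda|\lesssim N$ for $|z|,|u|\le\rho/20$. Thus every joint cumulant of $A$ and $Y$ of fixed order is $O(N)$. Put $r=\rho/40$. The gradient of $\Lambda$ vanishes at the origin, so Cauchy's estimates give
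\begin{equation}\label{eq:Lambda}
|\Lambda|\lesssim N(|z|^2+|u|^2),\qquad|\partial_u\Lambda|\lesssim N(|z|+|u|),\qquad|\partial_u^2\Lambda|\lesssim N\qquad(|z|,|u|\le r).
\end{equation}
Outside this polydisc we use $|A|,|Y|\lesssim N$ directly, and obtain
\begin{equation}\label{eq:global}
|\E e^{zA+uY}|\le e^{CN(|z|^2+|u|^2)}\qquad\text{for all }z,u\in\C .
\end{equation}

\begin{prop}\label{prop:quad}
There is an absolute $\rho'>0$ such that $\E e^{z(A-Y^2/(2N))}\ne0$ for $|z|\le\rho'$.
\end{prop}

\begin{proof}
Let $|z|\le r/2$ be small. By \eqref{eq:Lambda}, the map $u\mapsto-z\,\partial_u\Lambda(z,u)/N$ is a contraction of the disc $|u|\le|z|$ into itself. Let $u_0$ be its fixed point and put $y=\partial_u\Lambda(z,u_0)$. Then $u_0=-zy/N$, $|y|\lesssim N|z|$, and
\[
z\Big(A-\frac{Y^2}{2N}\Big)=zA+u_0Y+\frac{zy^2}{2N}-\frac z{2N}(Y-y)^2 .
\]
Choose $\omega$ with $\omega^2=-z/N$, and let $\zeta$ be an independent standard normal variable. Since $\E_\zeta e^{\omega\zeta(Y-y)}=e^{-z(Y-y)^2/(2N)}$, we get
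\[
\E e^{z(A-Y^2/(2N))}=e^{zy^2/(2N)+\Lambda(z,u_0)}\,\E H(\omega\zeta),\qquad
H(v)=e^{-\Lambda(z,u_0)-yv}\,\E e^{zA+(u_0+v)Y}.
\]
If $|v|\le r/2$, then $H(v)=\exp(O(N|v|^2))$ by Taylor's formula, \eqref{eq:Lambda} and the choice of $y$. If $|v|>r/2$, then $|u_0|\le|z|\le|v|$, so $|H(v)|\le e^{CN|v|^2}$ by \eqref{eq:Lambda} and \eqref{eq:global}; moreover $N|v|^2\ge r^2/4$. After enlarging $C$, we have $|H(v)-1|\le e^{CN|v|^2}-1$ in both cases. Hence, for small $|z|$,
\[
|\E H(\omega\zeta)-1|\le\E e^{C|z|\zeta^2}-1=(1-2C|z|)^{-1/2}-1<1 .\qedhere
\]
\end{proof}

\subsection{Cumulants and normal approximation}

We need Esseen's smoothing inequalities \cite[Section 1.5]{IL71}. If $\widehat W$ is bounded, $\Theta\ge1$ and $h(t)=(\E e^{it\widehat W}-e^{-t^2/2})/t$, then
\begin{equation}\label{eq:esseen}
d_K(\widehat W)\lesssim\frac1\Theta+\int_{-\Theta}^\Theta|h|,\qquad
d_W(\widehat W)\lesssim\frac1\Theta+\Big(\int_{-\Theta}^\Theta|h|^2+|h'|^2\Big)^{1/2}.
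\end{equation}

\begin{lem}\label{lem:cum}
Let $W$ be $S/M$, or $F_g$ with $g$ real and $\|g\|_{\BV}\le9$. Then $\log\E e^{z(W-\E W)}$ is holomorphic in a disc $|z|<c$, and
\[
|\kappa_k(W)|\le k!\,C^kN\quad(k\ge2),\qquad \P(|W-\E W|\ge x)\le2e^{-cx^2/N}\quad(x>0).
\]
If $\sigma^2=\Var W>0$, then $d_{W/K}(\widehat W)\lesssim N/\sigma^3$.
\end{lem}

\begin{proof}
Holomorphy follows from \eqref{eq:size} and Propositions \ref{prop:HL} and \ref{prop:quad}. Since $|W-\E W|\lesssim N$, the Borel--Carath\'eodory inequality and Cauchy's estimates give the cumulant bound. As in \eqref{eq:global}, $\E e^{z(W-\E W)}\le e^{CNz^2}$ for all real $z$, which gives the tail bound.

Put $\Delta=\sigma^3/N$, and note that $\Delta\lesssim\sigma$. For $|t|\le c\Delta$ the cumulant series gives $\E e^{it\widehat W}=e^{-t^2/2+R(t)}$, where
\[
|R(t)|\lesssim|t|^3/\Delta,\qquad |R'(t)|\lesssim t^2/\Delta,\qquad|R(t)|\le t^2/4 .
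\]
Thus $|h|+|h'|\lesssim\Delta^{-1}(1+|t|^3)e^{-t^2/4}$ in this range. Apply \eqref{eq:esseen} with $\Theta=c\Delta$. If $c\Delta<1$ there is nothing to prove, because $d_{W/K}\le2$.
\end{proof}

\subsection{Conditionally independent windows}

Let $N$ be large. Put $I_0=[29]$, and call the sets $I_k=\{6k+1,\dots,6k+5\}$, $5\le k\le N/6-1$, \emph{windows}. Let $\G$ be the $\sigma$-algebra generated by the coordinates outside $I_0$ and the windows. Given $\G$, the restrictions of $X$ to $I_0$ and to the individual windows are independent.

\begin{lem}\label{lem:window}
For each window there are a $\G$-measurable index $j=j_k\in\{6k+1,6k+2\}$ and an event $E_k$, determined by $\G$ and the coordinates in $I_k$, such that $\P(E_k\mid\G)\ge1/32$ and the following holds. Given $\G$ and $E_k$, the variables $X_j$ and $X_{j+2}$ are uniform on $\{0,\dots,d_j\}$ and $\{0,\dots,d_{j+2}\}$, and are independent of each other and of all other coordinates. In $\F_1$ and $\F_3$ we have $j_k=6k+1$.
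\end{lem}

\begin{proof}
In $\F_1$ take the sure event, and in $\F_3$ take $\{X_j,X_{j+2}\ge0\}$. In $\F_2$, delete from $I_k$ each endpoint whose outer neighbor has a nonzero coordinate. An interval $I'$ with $3\le|I'|\le5$ remains. Let $j=\min I'$ and $E_k=\{X_{j+1}=X_{j+3}=0\}$. At least $d^{\lceil|I'|/2\rceil}$ admissible configurations on $I'$ belong to $E_k$, and there are at most $2^5d^{\lceil|I'|/2\rceil}$ in all. On $E_k$, the coordinates in $\{j,j+2,j+4\}\cap I'$ are unconstrained.
\end{proof}

\subsection{Quadratic exponential sums}

For $\ell\ge0$ let
\[
G_\ell(\alpha,\beta)=\frac1{\ell+1}\sum_{x=0}^\ell\ee\Big(\alpha\binom x2+\beta x\Big).
\]
The first estimate below is a form of Weyl differencing, and the second is a classical case of Vinogradov's mean value theorem. We include short proofs.

\begin{lem}\label{lem:weyl}
For all $\ell\ge0$,
\[
1-|G_\ell(\alpha,\beta)|\gtrsim\min\{1,\ \ell(\ell-1)\|\alpha\|+\ell\|\beta\|\}^2,\qquad
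\int_0^1\!\!\int_0^1|G_\ell|^8\,d\alpha\,d\beta\lesssim(\ell+1)^{-3}.
\]
\end{lem}

\begin{proof}
Assume $\ell\ge1$. Let $p(x)=\alpha\binom x2+\beta x-\beta_0$, where $\beta_0$ is chosen so that the average of $\ee(p(x))$ is $|G_\ell|$. Let $\varrho$ be the average of $\|p(x)\|$ over $0\le x\le\ell$. From $1-\cos2\pi y\ge8\|y\|^2$ we get $1-|G_\ell|\ge8\varrho^2$. Put $H=\lceil\ell/4\rceil$. We use the elementary inequality
\begin{equation}\label{eq:multiple}
\max_{h\in[H]}\|h\xi\|\ge\min\{1/4,H\|\xi\|\}\qquad(\xi\in\R).
\end{equation}
If $\ell\ge2$ and $h,k\in[H]$, average the identity
\[
\alpha hk=p(x+h+k)-p(x+h)-p(x+k)+p(x)
\]
over $0\le x\le\ell-2H$. There are at least $\ell/4$ such $x$, so $\|\alpha hk\|\lesssim\varrho$. Two applications of \eqref{eq:multiple} give $\min\{1,\ell(\ell-1)\|\alpha\|\}\lesssim\varrho$, which is trivial for $\ell=1$. Averaging first differences in the same way gives $\|\beta h\|\lesssim\varrho+\ell(\ell-1)\|\alpha\|$ for $h\in[H]$. One more application of \eqref{eq:multiple} proves the first estimate.

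Put $P=\ell+1$. Then $P^8\iint|G_\ell|^8$ counts the pairs $x,y\in\{0,\dots,\ell\}^4$ with equal sums and equal sums of squares. For $i\le3$ put $a_i=x_i-y_i$ and $b_i=x_i+y_i-x_4-y_4$. Then $a\cdot b=0$, and the pair is determined by $a$, $b$ and $x_4+y_4$. So it suffices to show that $a\cdot b=0$ has $O(P^4)$ integer solutions with $|a_i|\le P$ and $|b_i|\le2P$.

The case $a=0$ gives $O(P^3)$ solutions. Otherwise $a$ is a positive multiple of a primitive vector $a'$ of maximum norm $k\le P$, say $|a_3'|=k$. The congruence $a_1'b_1+a_2'b_2\equiv0\pmod k$ has $k$ solutions modulo $k$, and $(b_1,b_2)$ determines $b_3$. So there are $O(P^2/k)$ choices of $b$. There are $O(k^2)$ vectors $a'$, each with at most $P/k$ admissible multiples. The total is $O\big(\sum_{k\le P}k^2\cdot\frac Pk\cdot\frac{P^2}k\big)=O(P^4)$.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Some technical estimates}

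\begin{lem}\label{lem:var}
Fix $k\ge0$ and let $g(h)=(h/D)^k$. For large $N$ we have $\Var F_g\asymp N$ and $\Var(S/M)\asymp N$.
\end{lem}

\begin{proof}
The upper bounds are in Lemma \ref{lem:cum}. Let $U_j$ be uniform on $\{0,\dots,d_j\}$. Lemma \ref{lem:window} and the law of total variance give, for every real $g$,
\begin{equation}\label{eq:varlow}
\Var F_g\ge\frac1{32}\sum_{\text{windows }I_l}\ \min_{j\in\{6l+1,6l+2\}}\Var f_j(U_j).
\end{equation}
Let $g(h)=(h/D)^k$ and $j\ge N/2$. By \eqref{eq:params}, $f_j(x)-f_j(x-1)\ge d^{-1}(x/(8d))^k$. Hence $|f_j(x)-f_j(x')|\gtrsim(|x-x'|/d)^{k+1}$. Since $d_j\ge d/2$, this gives $\Var f_j(U_j)\gtrsim1$, and the first claim follows.

For $g=g_0$ we have $f_j(x)=\big(q\binom x2+(j-a)x\big)/M$. If $d\ge3$, then $d_j+1\ge d\ge3$. As $V$ and $V^2$ in \eqref{eq:unif} are uncorrelated, $\Var f_j(U_j)\gtrsim q^2d^4/M^2\ge1$. If $d\le2$, then
\[
\Var f_j(U_j)\gtrsim(f_j(1)-f_j(0))^2\gtrsim(j-a)^2/N^2 .
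\]
In both cases \eqref{eq:varlow} gives $\Var F_{g_0}\gtrsim N$. Finally, $\Var(Y^2/N)=O(1)$ by the tail bound in Lemma \ref{lem:cum}, and \eqref{eq:size} completes the proof.
\end{proof}

In the next proposition the integrals are over $\R/\Z$.

\begin{prop}\label{prop:minor}
Fix $0<\delta\le10^{-3}$. For large $N$,
\[
\int_{\|\eta\|\ge\delta/d}|\E\,\ee(\eta L)|\,d\eta\lesssim\frac{e^{-cN}}d,\qquad
\int_{\|\theta\|\ge\delta/M}|\E\,\ee(\theta S)|\,d\theta\lesssim\frac{e^{-cN}}M .
\]
\end{prop}

\begin{proof}
Let $\Psi(\theta,\eta)=\E\,\ee(\theta T+\eta L)$. Given $\G$, the conditional expectation is, up to a factor of modulus one, a product of one factor for $I_0$ and one for each window. We bound these factors by deterministic quantities.

\textbf{Step 1. The windows.} A coordinate that is uniform on $\{0,\dots,d_j\}$ contributes $G_{d_j}(q\theta,j\theta+\eta)$. By Lemmas \ref{lem:window} and \ref{lem:weyl}, the factor of $I_k$ has modulus at most $\exp(-c\,\xi_{j_k}^2)$, where
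\[
\xi_j=\min\big\{1,\ d_j(d_j-1)\|q\theta\|+d\|j\theta+\eta\|+d\|(j+2)\theta+\eta\|\big\}.
\]
Let $\Xi=\sum_k\min\xi_{j_k}^2$, each minimum being over the possible values of $j_k$. Then $|\Psi|\le e^{-c\Xi}$. We claim that
\begin{equation}\label{eq:Xi}
\Xi\gtrsim N\qquad\text{if }\ \tau:=\|2\theta\|\ge\delta/M,\quad\text{or if }\ \theta=0\text{ and }\|\eta\|\ge\delta/d .
\end{equation}
The second case is immediate. In the first case, note that $\xi_j\ge\min\{1,d\tau\}$, so we may assume $\tau<1/14$. Put $l=\lfloor\min\{N/24,1/(14\tau)\}\rfloor\ge1$. If $j$ and $j'$ are possible values of $j_k$ and $j_{k+l}$, then $5l\le j'-j\le7l$. Therefore
\[
2\|j\theta+\eta\|+2\|j'\theta+\eta\|\ge\|2(j'-j)\theta\|=(j'-j)\tau\gtrsim\min\{N\tau,1\}.
\]
Summing over $k$ gives $\Xi\gtrsim N\min\{1,Nd\tau\}^2$. This proves \eqref{eq:Xi} if $Nd\tau\ge\delta/2$. Otherwise $\tau\ge\delta/M$ forces $d\ge3$, so $d_j(d_j-1)\gtrsim d^2$. Also $q\tau\le4N\tau\le1/2$ by \eqref{eq:params}. Hence
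\[
\|q\theta\|\ge\tfrac12\|2q\theta\|=\tfrac12q\tau\ge\delta/(2d^2),
\]
and every $\xi_j$ is bounded below. This proves the claim.

\textbf{Step 2. The block $I_0$.} Given $\G$, the probability that fewer than eight coordinates in $I_0$ are nonzero is $O(d^{-3})$. In $\F_1$ and $\F_3$, this event forces at least eight of the fifteen odd-indexed coordinates to vanish, and each vanishes with probability at most $1/d$. In $\F_2$, it contains at most $2^{29}d^7$ configurations out of at least $d^{14}$.

Now condition also on the signs (in $\{-,0,+\}$) of the coordinates in $I_0$. The nonzero ones become independent. A positive $X_j$ contributes a factor of modulus
\[
\Gamma_j=|G_{d_j-1}(q\theta,(q+j)\theta+\eta)|,
\]
and a negative one contributes $\Gamma_{q-j}$. A product of at least eight numbers in $[0,1]$ is at most the eighth power of the largest. So the factor of $I_0$ has modulus at most
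\[
Q(\theta,\eta)=Cd^{-3}+\sum_j\Gamma_j^8,
\]
where $j$ runs over a fixed set of $O(1)$ indices with $d_j\ge d/2$. Lemma \ref{lem:weyl} gives $\iint Q\lesssim d^{-3}$, and Parseval's identity gives $\int Q(0,\eta)\,d\eta\lesssim1/d$.

We now have $|\Psi|\le Qe^{-c\Xi}$. By \eqref{eq:Xi}, the estimate for $L$ follows. For $S$, Fourier inversion in $L$ gives
\[
\E\,\ee(\theta S)=\sum_{\ell=0}^{Nd}\ee\Big(-\epsilon\theta\binom\ell2\Big)\int_0^1\Psi(\theta,\eta)\,\ee(-\ell\eta)\,d\eta .
\]
Hence
\[
\int_{\|2\theta\|\ge\delta/M}|\E\,\ee(\theta S)|\,d\theta\lesssim Nd\cdot d^{-3}e^{-cN}=\frac{N^2e^{-cN}}M ,
\]
and the factor $N^2$ is absorbed by decreasing $c$.

\textbf{Step 3. The frequency $1/2$.} It remains to show that $|\E\,\ee(\theta S)|\le e^{-cN}$ for $|\theta-\frac12|\le\delta/(2M)$. In $\F_3$ we have $S=T$ and $j_k$ is odd, so $\|j_k\theta\|\ge1/4$. The bound then follows from $|\Psi(\theta,0)|\le e^{-c\Xi}$.

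In $\F_1$ and $\F_2$, call $I_k$ \emph{switchable} if $E_k$ holds and, with $j=j_k$,
\[
(X_j,X_{j+2})=(2x+\varepsilon_k,\,2x'+\varepsilon_k),\qquad\varepsilon_k\in\{0,1\},\quad2x+1\le d_j,\quad2x'+1\le d_{j+2}
\]
for some integers $x,x'$. Given $\G$, the windows are switchable independently, each with probability at least $\frac1{32}\cdot\frac29$. So the number $K$ of switchable windows satisfies $\E2^{-K}\le e^{-cN}$.

Condition on everything except the bits $\varepsilon_k$ of the switchable windows. These bits are then independent and fair. Raising one bit adds $j+2xq$ and $j+2+2x'q$ to $B$. This increases $T$ by an even number, at most $2D$, and increases $\binom L2$ by an odd number, at most $2Nd$. Let $S_0$ be the size when all bits are zero. Then $S-S_0$ is a polynomial of degree at most two in the bits, and
\[
(-1)^{S-S_0}=(-1)^{\sum\varepsilon_k},\qquad |2\pi(\theta-\tfrac12)(S-S_0)|\le8\pi\delta K .
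\]
Suppose $K\ge1$ and put $l=\lceil K/2\rceil$. Expand $\ee((\theta-\frac12)(S-S_0))$ in powers of $S-S_0$. The terms of order less than $l$ have degree less than $K$ in the bits, so they are orthogonal to $(-1)^{\sum\varepsilon_k}$. The remainder is at most
\[
(8\pi\delta K)^l/l!\le(16\pi e\delta)^l\le4^{-l}\le2^{-K}.
\]
Therefore $|\E\,\ee(\theta S)|\le\E2^{-K}\le e^{-cN}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:BE} and Corollary \ref{cor:Z}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first assertion is part of Lemma \ref{lem:cum}. The function $g(h)=(h/D)^k$ has $\|g\|_{\BV}\le2$, so for large $N$ the second follows from Lemmas \ref{lem:cum} and \ref{lem:var}. For bounded $N$ it is trivial. (The statistic is nonconstant, since each family contains $\varnothing$ and $(1)$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Apply Lemmas \ref{lem:cum} and \ref{lem:var} to $L/d=F_1$ and to $S/M$. This proves everything except the necessity of $N\to\infty$.

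If $N\not\to\infty$, pass to a subsequence on which $N$ is constant and $D$ is either constant or tends to infinity. For constant $D$, the families do not depend on $n$ once $n>D$. So only finitely many laws occur, and they are discrete.

If $D\to\infty$, then $n$ is constant and $d\to\infty$, and $L/d$ and $S/d^2$ are bounded. With probability at least $1/2$ some coordinate is nonzero. Condition on all signs, and on all coordinates except the first nonzero one. Its absolute value is then uniform on at least $d-1$ consecutive integers. As a function of this value, $L$ is linear with slope one, and $S$ is quadratic with leading coefficient $(q-\epsilon)/2\ge1/2$. By \eqref{eq:unif}, the variances of $L/d$ and $S/d^2$ are bounded below. So $\widehat L$ and $\widehat S$ are uniformly bounded, and cannot converge to a normal law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Let $t=dn\pm1$, and let $\lambda$ be a strict $n$-core with perimeter $h$. If $h<t$, then $\lambda$ is a $t$-core. If $\lambda$ is a $t$-core and $h\ge t$, then $h\notin\{t,dn\}$. So $h-t$ and $h-dn$ are consecutive elements of $\beta(\lambda)$, which is impossible. Thus the strict $(n,t)$-cores form the family $\F_2$ with $D=t-1$, as is known from \cite{S16}. Here $N\ge n-2$, and Theorem \ref{thm:BE} applies.
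\end{proof}

\subsection{Proof of Theorem \ref{thm:LLT}}

Put $b=d$ if $W=L$, and $b=M$ if $W=S$. By Lemmas \ref{lem:cum} and \ref{lem:var}, we have $\sigma\asymp b\sqrt N$ and $|\kappa_k(\widehat W)|\le k!\,C^kN^{1-k/2}$. In particular, $\kappa=O(N^{-1/2})$ and $\kappa':=\kappa_4(\widehat W)=O(N^{-1})$. Choose an absolute $\delta>0$ so small that, for $|t|\le2\pi\delta\sigma/b$, the cumulant series converges and its terms of order at least three contribute at most $t^2/4$ in modulus. In this range,
\[
\E e^{it\widehat W}=e^{-t^2/2}\Big(1+\frac\kappa6(it)^3+\frac{\kappa'}{24}(it)^4+\frac{\kappa^2}{72}(it)^6\Big)+O\big(N^{-3/2}(1+|t|^9)e^{-t^2/4}\big).
\]
Insert this into the inversion formula
\[
\sigma\P(W=m)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itx_m}\,\E e^{it\widehat W}\,dt .
\]
By Proposition \ref{prop:minor}, the remaining values of $t$ contribute $O(\sigma e^{-cN}/b)=O(\sqrt N e^{-cN})$. Extending the Gaussian integrals to $\R$ also costs an exponentially small error. Hence, uniformly in $m$,
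\[
\sigma\P(W=m)=\psi(x_m)+O\big(N^{-1}(1+x_m^6)\varphi(x_m)+N^{-3/2}\big).
\]
This proves the first estimate. It also shows that the terms with $|x_m|\le\log N$ contribute $O(N^{-1}+N^{-3/2}\log^2N)$ to the sum in the second estimate. The other terms contribute $O(e^{-c\log^2N})$, by the tail bound in Lemma \ref{lem:cum} and the decay of $\psi$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

\textbf{Step 1. The distances.} We have $\int_{-\infty}^x\psi=\Phi(x)-\frac\kappa6(x^2-1)\varphi(x)$. Sum the errors in Theorem \ref{thm:LLT} over $x_m\le x$ if $x\le0$, and over $x_m>x$ if $x>0$. Replacing the corresponding Riemann sum of $\psi$ by an integral costs $O(\sigma^{-1}e^{-|x|})$. Therefore the function
\[
\P(\widehat S\le x)-\Phi(x)+\frac\kappa6(x^2-1)\varphi(x)
\]
is $O(N^{-1}+\sigma^{-1})=O(N^{-1})$ in both $L^\infty$ and $L^1$. The corresponding norms of $(x^2-1)\varphi(x)$ are $\varphi(0)$ and $4\varphi(1)$, which proves part 1. The distribution function of $\widehat L$ is constant between consecutive points of a lattice of mesh $\asymp1/(d\sqrt N)$, while $\Phi'\gtrsim1$ on $[-1,1]$. This proves part 2.

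\textbf{Step 2. Reduction of the skewness.} From now on $d$ is fixed and $0\le dq-D=O(1)$. Then $N=n-O(1)$, and $d_j=d$ for all but $O(1)$ indices. Put $A'=n^{-1}\sum_{h\in B}(h-a)$, so that
\[
S/n=A'-\epsilon(L-\E L)^2/(2n)+\text{const}.
\]
All joint cumulants of $A'$ and $L$ of fixed order are $O(n)$. Expanding the cumulants of products into sums of products of cumulants, we obtain
\begin{equation}\label{eq:k3}
\Var(S/n)=\Var A'+O(1),\qquad\kappa_3(S/n)=\kappa_3(A')-\frac{3\epsilon}n\Cov(A',L)^2+O(1).
\end{equation}
We will find $K_3=\lim\kappa_3(S/n)/n$. The same calculations show that $K_2=\lim\Var(S/n)/n$ exists, and $K_2>0$ by Lemma \ref{lem:var}. Then $\sqrt n\,\kappa\to K_3/K_2^{3/2}$. For $V$ as in \eqref{eq:unif} and $v\in\R$, note that $\kappa_3(V^2+vV)=\kappa_3(V^2)+3v^2\nu$.

\textbf{Step 3. The families $\F_1$ and $\F_3$.} In $\F_1$, apart from a constant and $O(1)$ independent bounded terms,
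\[
A'=\sum_j\big(\tfrac12V_j^2+v_jV_j\big),\qquad v_j=j/n-\tfrac12+O(1/n),
\]
with independent copies $V_j$ of $V$ and $P=d+1$. Thus $\Cov(A',L)=O(1)$ and
\[
\kappa_3(S/n)=n\nu(P^2+5)/168+O(1).
\]
So $K_3>0$ for $d\ge2$. For $d=1$ we have $\nu=0$, so $\kappa=O(n^{-3/2})$, and part 1 gives the rate $O(1/n)$.

In $\F_3$ we have $A'=\sum_{j\text{ odd}}\big(X_j^2+(j/n-1)X_j\big)$, with $P=2d+1\ge3$ for all but $O(1)$ indices. Hence $K_3=\nu(P^2+5)/42>0$.

\textbf{Step 4. The family $\F_2$.} Let $V,\gamma,\nu$ be as in \eqref{eq:unif} with $P=d$. Put $m=(d+1)/2$, $R=\sqrt{1+4d}$ and
\[
\Pi(y)=\log\frac{1+\sqrt{1+4de^y}}{1+R}.
\]
The first three derivatives of $\Pi$ at $0$ are
\[
p_1=\frac12-\frac1{2R},\qquad p_2=\frac d{R^3},\qquad p_3=\frac{d(1-2d)}{R^5}.
\]
Put $b=(1-p_1)m$ and $w=\gamma/2+m^2/(2R)$. For $x=m+V$, which is uniform on $[d]$, define
\[
\chi_v=\binom x2+\Big(v+\frac12-p_1m\Big)x=\frac12(V^2-\gamma)+(b+v)V+w+vm .
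\]
We claim that, for real $z$ and $u$,
\begin{equation}\label{eq:pressure}
\frac1n\log\E e^{zA'+uL}\longrightarrow\int_{-1/2}^{1/2}\Pi\big(\log\E e^{z\chi_v+u(m+V)}\big)\,dv .
\end{equation}
To see this, cut $[N]$ into $O(\sqrt n)$ intervals of length at most $\sqrt n$. Dropping the constraint across a cut, or changing one exceptional $d_j$, changes $\log Z_N$ in the proof of Proposition \ref{prop:HL} by $O(1)$. Inside an interval, the weights $w_j$ are constant up to a factor $1+O(n^{-1/2})$. For a constant weight $y>0$, the recurrence gives $\log Z_l=l\log\frac{1+\sqrt{1+4y}}2+O(1)$. This proves \eqref{eq:pressure} for $z=0$. Differentiating this limit of convex functions gives $a/n\to p_1m$, and then the same argument proves \eqref{eq:pressure} for all $z$.

The left sides of \eqref{eq:pressure} are holomorphic and uniformly bounded in a complex neighborhood of the origin. By Vitali's theorem their derivatives at the origin converge. So \eqref{eq:k3} gives
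\begin{align*}
K_2&=\int\big(p_1\Var\chi_v+p_2(\E\chi_v)^2\big)\,dv
=p_1\Big(\frac\nu4+\Big(b^2+\frac1{12}\Big)\gamma\Big)+p_2\Big(w^2+\frac{m^2}{12}\Big),\\
K_3&=\int\big(p_1\kappa_3(\chi_v)+3p_2\,\E\chi_v\Var\chi_v+p_3(\E\chi_v)^3\big)\,dv-3(p_1b\gamma+p_2wm)^2 .
\end{align*}
Here $\E\chi_v=w+vm$, $\Var\chi_v=\nu/4+(b+v)^2\gamma$ and $\kappa_3(\chi_v)=\kappa_3(V^2)/8+\frac32(b+v)^2\nu$. Integrating and using \eqref{eq:unif}, we find $K_3=J_1+J_2+J_3$, where
\begin{align*}
J_1&=p_1\nu\Big(\frac{d^2+5}{168}+\frac32b^2\Big)-3p_1^2b^2\gamma^2,\\
J_2&=3p_2\gamma\Big(\frac{bm}6+w\Big(\frac{d^2+1}{60}-(3p_1-1)bm\Big)\Big),\\
J_3&=p_3\Big(w^3+\frac{wm^2}4\Big)-3p_2^2w^2m^2 .
\end{align*}
Always $J_3<0$. For $d=1$ we have $J_1=J_2=0$. For $d=2,3,4,5$, the value of $J_1+J_2$ is approximately $-0.0046$, $-0.032$, $-0.138$, $-0.477$, respectively.

Let $d\ge6$, so that $2/5\le p_1<1/2$. We have $\nu\le\frac45\gamma^2(1-3d^{-2})$, $d^2+5\le16b^2$ and $3p_1\ge\frac32-\frac34d^{-1/2}$. Since $\frac45(\frac2{21}+\frac32)<1.28$, it follows that
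\[
J_1\le p_1b^2\gamma^2\big(0.75\,d^{-1/2}-0.22-3.84\,d^{-2}\big)<0 .
\]
The last step is the AM--GM inequality, because $4((0.22/3)^3\cdot3.84)^{1/4}>0.78$. Next, $b\le3m/5$, $(3p_1-1)b\ge3m/25$ and $(d^2+1)/60\le m^2/15$. Also $w>2$, since $\gamma/2\ge35/24$ and $m^2/(2R)\ge m^2/(2d)>1$. Hence
\[
J_2\le3p_2\gamma m^2\Big(\frac1{10}-\frac{4w}{75}\Big)<0 .
\]
Thus $K_3<0$ for every $d\ge1$. For example, $(K_2,K_3)$ equals $(2\sqrt5/375,\,-3/1250)$ for $d=1$ and $(53/432,\,-31/1296)$ for $d=2$. This proves part 3. The last assertion is the case $i=2$ with $D=dn-2$ or $D=dn$. \qed

\subsection{Proof of Theorem \ref{thm:ZZ}}

Put $s=2n+1$. Baek, Nam and Yu \cite{BNY17} gave a bijection between strict $(s,s+2)$-cores and walks of $s$ steps $\pm1$ with positive sum. We construct a variant of it from which the size can be read off.

\textbf{Step 1. Encoding by a walk.} Let $x_i=|\beta(\lambda)\cap(i+s\Z)|$ for $0\le i\le s-1$, so that $x_0=0$. By the criteria in Section \ref{sec:coord}, an $s$-core is a strict $(s+2)$-core exactly when
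\[
x_ix_{i+1}=0,\qquad x_{i+2}\le x_i+1,\qquad x_1\le x_{s-1}+2
\]
for all indices in range. Put $b=x_{s-1}$, and extend the sequence by $x_{-1}=x_{s+1}=b+1$ and $x_s=0$. The conditions then say that $x_ix_{i+1}=0$ and $x_{i+2}\le x_i+1$ hold throughout the extended sequence.

Define the \emph{level} of $y\in\Z+\frac12$ to be $|y|-\frac12$. A step $\pm1$ is \emph{outward}, \emph{inward} or a \emph{crossing} according as it raises, lowers or preserves the level. Start a walk at $H_0=-(b+\frac32)$. For each pair of successive nonzero entries $x_i=v$ and $x_{i'}=v'$, from left to right, append the following piece.
\begin{itemize}
\item If $i'=i+2$, then $v'\le v+1$. Take $v-v'+1$ inward steps and one outward step.
\item If $i'>i+2$, then $v'=1$. Take $v$ inward steps, $i'-i-2$ crossings and one outward step.
\end{itemize}
The piece goes from level $v$ to level $v'$ in $i'-i+v-v'$ steps, and its number of crossings has the parity of $i'-i$. So the walk has $s+2$ steps and an odd number of crossings, and it ends at $H_{s+2}=b+\frac32$.

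Conversely, take a walk of $s+2$ steps with these endpoints whose last step is outward. Cutting it after each outward step splits it into pieces of the two kinds, and so determines a unique extended sequence. The remaining condition $x_{s-1}=b$ says that the penultimate step is outward if $b\ge1$, and is a crossing if $b=0$. In both cases it says that the last two steps are $+1$.

Hence $\lambda\mapsto(Z_k=H_k-H_0)_{0\le k\le s}$ is a bijection onto the walks of $s$ steps with $Z_s>0$. Here $Z_s=2b+1$, and $H_k=Z_k-Z_s/2-1$ for $k\le s$.

\textbf{Step 2. The size.} The outward steps end at the levels given by the nonzero entries among $x_1,\dots,x_{s+1}$. The level returns to its initial value, so the steps from level $h-1$ to $h$ are as numerous as those from $h$ to $h-1$. Put $Z^*=\max_k|Z_k|$ and $y_k=Z_k-Z_s/2$. Then
\[
\sum_{i=1}^{s-1}x_i=\frac12\sum_{k=1}^s|y_k|+O(s),\qquad\sum_{i=1}^{s-1}x_i^2=\frac12\sum_{k=1}^sy_k^2+O(sZ^*).
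\]
Therefore, with $L=\sum_{i=1}^{s-1}x_i$,
\[
|\lambda|=\sum_{i=1}^{s-1}\Big(s\binom{x_i}2+ix_i\Big)-\binom L2
=\frac s4\sum_{k=1}^sy_k^2-\frac18\Big(\sum_{k=1}^s|y_k|\Big)^2+O(s^2Z^*).
\]
The main term and $Z^*$ are invariant under $Z\mapsto-Z$. Since $s$ is odd, their laws do not change if we drop the condition $Z_s>0$. Donsker's theorem now gives
\[
\frac{|\lambda|}{s^3}\longrightarrow\frac14\int_0^1\mathsf w_t^2\,dt-\frac18\Big(\int_0^1|\mathsf w_t|\,dt\Big)^2
\]
in distribution. We have $|\lambda|\lesssim s^2(Z^*)^2$, and every moment of $Z^*/\sqrt s$ is bounded, so all moments converge as well. Since $s^3/n^3\to8$, the theorem follows. \qed

\end{document}
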